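\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\Ta}{\mathcal{T}_{\mathtt{a}}}
\newcommand{\Te}{\mathcal{T}_{\mathtt{e}}}
\newcommand{\WN}[1]{\mathcal{W\!N}_{#1}}
\newcommand{\cbn}{\mathtt{name}}
\newcommand{\need}{\mathtt{need}}
\newcommand{\whnd}{\mathtt{whnd}}
\newcommand{\dB}{\mathtt{dB}}
\newcommand{\lsv}{\mathtt{lsv}}
\newcommand{\cC}{\mathtt{C}}
\newcommand{\cE}{\mathtt{E}}
\newcommand{\cL}{\mathtt{L}}
\newcommand{\cM}{\mathtt{M}}
\newcommand{\cN}{\mathtt{N}}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\ppl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sub}[2]{\{#1/#2\}}
\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\fv}{\mathtt{fv}}
\newcommand{\imp}{\trianglerighteq}

\title{Call-by-Need and Neededness by Counting Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
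\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kesner, R\'{\i}os and
Viso that call-by-need and weak-head needed reduction induce the same
observational equivalence. The proof compares terms by the lengths of their
call-by-name evaluations. One replacement lemma, proved by an induction with
three cases, takes the place of both the intersection types and the
standardisation theorems found in earlier proofs.
\end{abstract}

\section{Introduction}

There are two classical ways to say that the evaluation of a $\lambda$-term
does only necessary work. The first is \emph{neededness}~\cite{BKKS87}: a redex
is needed if no reduction to a result can avoid it. When the results are the
weak-head normal forms, as in lazy programming languages, one speaks of
\emph{weak-head needed} redexes. The definition quantifies over all reductions,
and does not say how to find such redexes.

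The second is \emph{call-by-need}~\cite{Wad71,AF97,MOW98}, an evaluation
mechanism that stores an argument, evaluates it on first demand, and shares the
outcome. For instance, with $I=\lambda z.z$, call-by-name turns
$(\lambda x.xx)(II)$ into $(II)(II)$ and later contracts both copies of $II$.
Call-by-need keeps one copy and contracts it once.

Kesner, R\'{\i}os and Viso~\cite{KRV18} proved that the two notions induce the
same observational equivalence. They relate weak-head needed reduction to a
non-idempotent intersection type system, using weighted subject reduction,
subject expansion and the standardisation theorem. They then invoke Kesner's
theorems~\cite{Kes16} relating that system to call-by-name, and call-by-name to
call-by-need. The latter requires a further type system, for terms with
explicit substitutions. This typed method has since been refined and
reused~\cite{AGL19,AL26}. The equivalence of call-by-name and call-by-need also
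has syntactic proofs. The original ones~\cite{AF97,MOW98} use graphs or marked
reductions, and the simplified proof of Mizuno and Sumii~\cite{MS18} rests on
two forms of standardisation.

This paper proves the whole theorem with none of these tools. Let $\ell(t)$ be
the length of the call-by-name evaluation of $t$. Say that $u$ \emph{improves}
$t$ if, under any substitution and with any arguments, either both terms
diverge, or both terminate and $u$ takes no more steps than $t$. The key fact
(Lem.~\ref{lem:replace}) is that $p\sub{x}{u}$ then improves $p\sub{x}{t}$, for
every term $p$. To prove it, we evaluate $p$ and exchange one copy of $t$ for
$u$ whenever $x$ reaches the head. This fact is used twice: for a $\beta$-step
inside an argument, and for a call-by-need step inside a shared argument.
Structural inductions then give, for every $\lambda$-term $t$, open or closed,
\[
t\in\WN{\whnd}\quad\Longleftrightarrow\quad \ell(t)<\infty
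\quad\Longleftrightarrow\quad t\in\WN{\need},
\]
where the outer conditions express normalisation for weak-head needed reduction
and for call-by-need. We assume only the elementary laws of substitution. In
particular we use neither confluence, nor parallel reduction, nor the
determinism of call-by-need.

The ingredients have well-known ancestors. Improvement is due to
Sands~\cite{San91}, and was developed for call-by-need by Moran and
Sands~\cite{MS99}. Testing terms under substitutions and evaluation contexts
follows Mason and Talcott~\cite{MT91}. Lem.~\ref{lem:replace} is a
step-counting context lemma, and its exchange of the head occurrence is the
usual device in proofs of such lemmas, which go back to Milner~\cite{Mil77}.
The plan of Sec.~\ref{sec:charneed}, namely to unfold the sharing and treat the
administrative steps separately, is closest to that of Mizuno and
Sumii~\cite{MS18}; unfolding is also used in~\cite{BBBK17}. Our contribution is
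the observation that this one small context lemma is enough for both of the
equivalences above.

\emph{Structure of the paper}:
Sec.~\ref{sec:prelim} recalls call-by-name and neededness.
Sec.~\ref{sec:improve} proves the replacement lemma, which
Sec.~\ref{sec:charwhnd} applies to weak-head needed reduction.
Call-by-need is defined in Sec.~\ref{sec:need} and its normalising terms are
characterised in Sec.~\ref{sec:charneed}. The main theorem follows in
Sec.~\ref{sec:obs}.

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation; the calculi are those of~\cite{KRV18}. For a
reduction relation $\to_{\mathcal R}$, we write $\twoheadrightarrow_{\mathcal R}$
for its reflexive-transitive closure, and $t\in\WN{\mathcal R}$ if
$t\twoheadrightarrow_{\mathcal R}u$ for some $u$ that has no
$\mathcal R$-step. Terms are taken up to renaming of bound variables.

\subsection{The Call-by-Name Lambda-Calculus}

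The set $\Ta$ of \emphdef{$\lambda$-terms} and its contexts are given by:
\[
\begin{array}{r@{\quad}rcl}
\textbf{(Terms)} & t,u &::=& x \mid t\,u \mid \lambda x.t\\
\textbf{(Contexts)} & \cC &::=& \Box \mid \cC\,t \mid t\,\cC \mid \lambda x.\cC\\
\textbf{(Name contexts)} & \cE &::=& \Box \mid \cE\,t
\end{array}
\]
We write $\cC\pl{t}$ for plugging, which may capture variables, $\fv(t)$ for
the free variables of $t$, and $t\sub{x}{u}$ for the capture-avoiding
substitution of $u$ for $x$. Closing the rule
$(\lambda x.t)\,u\mapsto t\sub{x}{u}$ under all contexts gives $\to_\beta$, and
closing it under name contexts gives $\to_\cbn$.

A term is either an abstraction, or of the form $\cE\pl{x}$, or, in a unique
way, of the form $\cE\pl{(\lambda x.t)\,u}$. Terms of the first two kinds are
the \emphdef{weak-head normal forms}. A term of the third kind has exactly one
$\cbn$-step, which contracts its \emphdef{weak-head redex} $(\lambda x.t)\,u$.

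The letter $\sigma$ denotes a finite, possibly empty, sequence
$\sub{x_1}{s_1}\cdots\sub{x_n}{s_n}$ of substitutions, performed one after the
other. If $x$ does not occur in $\sigma$, then
\begin{equation}\label{eq:subst}
(\lambda x.t)\sigma=\lambda x.(t\sigma)
\qquad\text{and}\qquad
t\sub{x}{u}\sigma=t\sigma\sub{x}{u\sigma}.
\end{equation}
Consequently,
\begin{equation}\label{eq:stable}
t\to_\cbn u\quad\text{implies}\quad\cE\pl{t\sigma}\to_\cbn\cE\pl{u\sigma}.
\end{equation}

\subsection{Weak-Head Needed Reduction}

Mark a redex occurrence of $t$, and let the mark be copied and erased together
with the subterm that carries it. The marked redexes in the reducts of $t$ are
the \emphdef{residuals} of that occurrence. The occurrence is
\emphdef{weak-head needed} if every $\beta$-reduction from $t$ to a weak-head
normal form contracts it or one of its residuals. A $\beta$-step that contracts
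such an occurrence is written $\to_\whnd$. We require only one familiar
property.

\begin{lemma}\label{lem:whnd}
We have ${\to_\cbn}\subseteq{\to_\whnd}\subseteq{\to_\beta}$, and the
$\whnd$-normal forms are the weak-head normal forms.
\end{lemma}

\begin{proof}
In $(\lambda x.s)\,u_0\cdots u_n$, any redex other than the weak-head one lies
inside $s$ or some $u_i$. Contracting it gives a term of the same shape, whose
weak-head redex is the residual of the old one. So a reduction that contracts
no residual of the weak-head redex never reaches a weak-head normal form. This
proves the first inclusion, and the second holds by definition. By the first
inclusion, a $\whnd$-normal form is a weak-head normal form. Conversely, the
empty reduction shows that a weak-head normal form has no weak-head needed
redex. \qed
\end{proof}

\section{The Improvement Preorder}
\label{sec:improve}

This section contains the central argument. The \emphdef{length}
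$\ell(t)\in\mathbb N\cup\{\infty\}$ of $t\in\Ta$ is the number of steps in the
maximal $\cbn$-reduction from $t$. Thus $\ell(t)=0$ exactly for weak-head
normal forms, and $t\to_\cbn u$ implies $\ell(t)=\ell(u)+1$, where
$\infty+1=\infty$. Lengths are compared by
\[
m\succeq n\qquad\text{iff}\qquad \infty>m\geq n\quad\text{or}\quad m=n=\infty.
\]
This relation is reflexive and transitive, and is preserved by adding $1$ to
both sides. It never relates a finite length to an infinite one. We say that
$u$ \emphdef{improves} $t$, written $t\imp u$, if
\[
\ell(\cE\pl{t\sigma})\succeq\ell(\cE\pl{u\sigma})
\qquad\text{for all $\cE$ and $\sigma$.}
\]
Then $\imp$ is a preorder, and $t\imp u$ implies $\ell(t)\succeq\ell(u)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $t\to_\cbn u$, then $t\imp u$.
\item If $t\imp u$, then $\cE\pl{t\sigma}\imp\cE\pl{u\sigma}$.
\item If $t\imp u$, then $\lambda x.t\imp\lambda x.u$.
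\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from~\eqref{eq:stable} and $n+1\succeq n$. Item 2 holds because
$\cE'\pl{\cE\pl{t\sigma}\sigma'}=\cE''\pl{t\sigma\sigma'}$ for the name context
$\cE''=\cE'\pl{\cE\sigma'}$, and likewise for $u$.

For item 3, fix $\cE$ and $\sigma$. By item 2 we may rename $x$ so that it does
not occur in $\sigma$. We must compare $\cE\pl{\lambda x.(t\sigma)}$ with
$\cE\pl{\lambda x.(u\sigma)}$. If $\cE=\Box$, both have length $0$. Otherwise
$\cE=\cE'\pl{\Box\,s}$, and they reduce in one $\cbn$-step to
$\cE'\pl{t\sigma\sub{x}{s}}$ and $\cE'\pl{u\sigma\sub{x}{s}}$, whose lengths
are related because $t\imp u$. \qed
\end{proof}

\begin{lemma}[Replacement]\label{lem:replace}
If $t\imp u$, then $p\sub{x}{t}\imp p\sub{x}{u}$ for all $p\in\Ta$.
\end{lemma}

\begin{proof}
Given $\cE$ and $\sigma$, rename $x$ in $p$ to a fresh variable. Then
$\cE\pl{p\sub{x}{t}\sigma}=\cE\pl{p\sigma}\sub{x}{t\sigma}$, likewise for $u$,
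and $t\sigma\imp u\sigma$. So it suffices to prove, whenever $t\imp u$ and
$x\notin\fv(t)\cup\fv(u)$, that every $p$ satisfies
\begin{equation}\label{eq:goal}
\ell(p\sub{x}{t})\succeq\ell(p\sub{x}{u}).
\end{equation}
Suppose first that the left-hand side is finite. We use induction on its value.
\begin{enumerate}
\item $p$ is an abstraction, or $p=\cE\pl{y}$ with $y\neq x$. Both sides are
$0$.

\item $p\to_\cbn p'$. By~\eqref{eq:stable}, each side is one more than the
corresponding side for $p'$, and the induction hypothesis applies to $p'$.

\item $p=\cE\pl{x}$. Put $q=\cE\pl{t}$, so that $q\sub{x}{t}=p\sub{x}{t}$.
Since $x\notin\fv(t)$, the term $q$ falls under case 1 or 2, with the same
value of the induction parameter. Hence~\eqref{eq:goal} holds for $q$. With
$\cE'=\cE\sub{x}{u}$, we obtain
\[
\ell(p\sub{x}{t})\succeq\ell(q\sub{x}{u})=\ell(\cE'\pl{t})
\succeq\ell(\cE'\pl{u})=\ell(p\sub{x}{u}).
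\]
\end{enumerate}
Besides the freshness of $x$, this induction used only that $\succeq$ is a
preorder preserved by adding $1$, and that
$\ell(\cE'\pl{t})\succeq\ell(\cE'\pl{u})$ for all $\cE'$. These facts remain
true if we exchange $t$ with $u$ and replace $\succeq$ by its converse. So the
same induction proves~\eqref{eq:goal} when the right-hand side is finite. If
both sides are infinite, \eqref{eq:goal} holds by definition. \qed
\end{proof}

\section{Characterising Weak-Head Needed Normalisation}
\label{sec:charwhnd}

Our first use of replacement shows that any $\beta$-step, wherever it occurs,
is an improvement.

\begin{lemma}\label{lem:beta}
If $t\twoheadrightarrow_\beta u$, then $t\imp u$. In particular, $\ell(t)$ is
finite iff $\ell(u)$ is.
\end{lemma}

\begin{proof}
It suffices to treat one step, by induction on its context. The cases $\Box$,
$\cC\,s$ and $\lambda x.\cC$ are the three items of Lem.~\ref{lem:basic}. The
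case $s\,\cC$ is Lem.~\ref{lem:replace} with $p=s\,x$ and $x$ fresh. \qed
\end{proof}

\begin{theorem}\label{thm:whnd}
Let $t\in\Ta$. Then $t\in\WN{\whnd}$ iff $\ell(t)<\infty$.
\end{theorem}

\begin{proof}
$\Rightarrow$) By Lem.~\ref{lem:whnd}, $t\twoheadrightarrow_\beta u$ for some
$u$ with $\ell(u)=0$. By Lem.~\ref{lem:beta}, $\ell(t)$ is finite.

$\Leftarrow$) By Lem.~\ref{lem:whnd}, the maximal $\cbn$-reduction from $t$ is
a $\whnd$-reduction to a $\whnd$-normal form. \qed
\end{proof}

\section{The Call-by-Need Lambda-Calculus}
\label{sec:need}

As in~\cite{KRV18}, call-by-need means the calculus of Accattoli, Barenbaum and
Mazza~\cite{ABM14}. Its set of terms $\Te$ extends $\Ta$ with
\emphdef{explicit substitutions} $t\es{x}{u}$, which bind $x$ in $t$:
\[
\begin{array}{r@{\quad}rcl}
\textbf{(Terms)} & t,u &::=& x \mid t\,u \mid \lambda x.t \mid t\es{x}{u}\\
\textbf{(Values)} & v &::=& \lambda x.t\\
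\textbf{(List contexts)} & \cL &::=& \Box \mid \cL\es{x}{t}\\
\textbf{(Need contexts)} & \cM,\cN &::=& \Box \mid \cN\,t \mid \cN\es{x}{t}
  \mid \cN\ppl{x}\es{x}{\cM}
\end{array}
\]
Double brackets $\cN\ppl{t}$ indicate that $\cN$ captures no free variable of
$t$. An \emphdef{answer} is a term $\cL\pl{v}$. The relations $\to_\dB$ and
$\to_\lsv$ are obtained by closing the rules
\[
\begin{array}{rcl}
\cL\pl{\lambda x.t}\,u &\mapsto_\dB& \cL\pl{t\es{x}{u}}\\
\cN\ppl{x}\es{x}{\cL\pl{v}} &\mapsto_\lsv& \cL\pl{\cN\ppl{v}\es{x}{v}}
\end{array}
\]
under need contexts, and $\to_\need$ is their union. Bound variables are chosen
to avoid capture. In particular, $x$ occurs neither in $\cL$ nor in $v$, and
the variables bound by $\cL$ are not free in $u$ or in $\cN\ppl{x}$.

The \emphdef{unfolding} $t^\circ\in\Ta$ of $t\in\Te$ carries out all explicit
substitutions:
\[
x^\circ=x,\quad (t\,u)^\circ=t^\circ u^\circ,\quad
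(\lambda x.t)^\circ=\lambda x.t^\circ,\quad
(t\es{x}{u})^\circ=t^\circ\sub{x}{u^\circ}.
\]
It is the identity on $\Ta$ and creates no free variables. Moreover,
\begin{equation}\label{eq:unfold}
(t\sub{x}{u})^\circ=t^\circ\sub{x}{u^\circ}
\qquad\text{and}\qquad
\cL\pl{t}^\circ=t^\circ\sigma_\cL,
\end{equation}
where $\sigma_\cL=\sub{x_1}{s_1^\circ}\cdots\sub{x_n}{s_n^\circ}$ for
$\cL=\Box\es{x_1}{s_1}\cdots\es{x_n}{s_n}$. The first equation follows by
induction on $t$, using~\eqref{eq:subst} at the two binders. The second is
immediate from the definition.

\section{Characterising Call-by-Need Normalisation}
\label{sec:charneed}

We now follow a call-by-need evaluation through its unfolding. We look in turn
at normal forms, $\lsv$-steps and $\dB$-steps.

\begin{lemma}\label{lem:nf}
\begin{enumerate}
\item $\cN\ppl{x}^\circ$ has the form $\cE\pl{x}$.
\item If $t$ is a $\need$-normal form, then $\ell(t^\circ)=0$.
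\end{enumerate}
\end{lemma}

\begin{proof}
1. By induction on $\cN$. The case $\Box$ is clear. Adding an argument, or
substituting for a variable other than $x$, preserves the form $\cE\pl{x}$.
This settles $\cN'\,t$ and $\cN'\es{y}{t}$. For $\cN'\ppl{y}\es{y}{\cM}$, the
induction hypotheses for $\cN'$ and $\cM$ give an unfolding
$\cE_1\pl{y}\sub{y}{\cE_2\pl{x}}$, which has the required form.

2. Call a term \emph{blocked} if it has the form $\cN\ppl{x}$. Blocked terms
unfold to weak-head normal forms by item 1, and answers unfold to abstractions.
So it suffices to show that every term $t$ is reducible, blocked or an answer.
We use induction on $t$. Variables are blocked and abstractions are answers.
\begin{itemize}
\item $t=s\,u$. If $s$ is reducible or blocked, so is $t$. If $s$ is an answer,
$t$ is a $\dB$-redex.
\item $t=s\es{x}{u}$. If $s$ is reducible, an answer, or blocked on a variable
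other than $x$, so is $t$. Otherwise $s=\cN\ppl{x}$, so $s\es{x}{\cM}$ is a
need context for every $\cM$. Hence if $u$ is reducible or blocked, so is $t$.
If $u$ is an answer, $t$ is an $\lsv$-redex. \qed
\end{itemize}
\end{proof}

Let $w(t)$ count the variable occurrences of $t$ that are not under a
$\lambda$:
\[
w(x)=1,\qquad w(\lambda x.t)=0,\qquad w(t\,u)=w(t\es{x}{u})=w(t)+w(u).
\]

\begin{lemma}\label{lem:lsv}
If $t\to_\lsv u$, then $t^\circ=u^\circ$ and $w(t)=w(u)+1$.
\end{lemma}

\begin{proof}
The holes of need contexts and list contexts are not under a $\lambda$. So the
step replaces one counted occurrence by an abstraction, which counts for $0$,
and moving $\cL$ does not change the count.

Unfolding is compositional, so it remains to compare the unfoldings of the two
sides of the rule. Put $p=\cN\ppl{x}^\circ$. Since
$\cN\ppl{v}\sub{x}{v}=\cN\ppl{x}\sub{x}{v}$, \eqref{eq:unfold} shows that the
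right-hand side unfolds to $p\sub{x}{v^\circ}\sigma_\cL$. The left-hand side
unfolds to $p\sub{x}{v^\circ\sigma_\cL}$. These are equal by~\eqref{eq:subst},
because $p\sigma_\cL=p$. \qed
\end{proof}

A $\dB$-step inside a shared argument changes all the copies of that argument
in the unfolding. The copy at the head accounts for a $\cbn$-step, and
replacement deals with the others.

\begin{lemma}\label{lem:dB}
If $t\to_\dB u$, then $t^\circ\to_\cbn q\imp u^\circ$ for some $q\in\Ta$.
\end{lemma}

\begin{proof}
By induction on the need context of the step.
\begin{itemize}
\item $\Box$. Here $t=\cL\pl{\lambda x.s}\,r$ and $u=\cL\pl{s\es{x}{r}}$. As
$r^\circ\sigma_\cL=r^\circ$, we have
\[
t^\circ=((\lambda x.s^\circ)\,r^\circ)\sigma_\cL
\to_\cbn s^\circ\sub{x}{r^\circ}\sigma_\cL=u^\circ.
\]

\item $\cN\,r$ or $\cN\es{x}{r}$. Apply the three terms given by the induction
hypothesis to $r^\circ$, or substitute $r^\circ$ for $x$ in them. Both
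operations preserve $\to_\cbn$ by~\eqref{eq:stable}, and $\imp$ by
Lem.~\ref{lem:basic}(2).

\item $\cN\ppl{x}\es{x}{\cM}$. By Lem.~\ref{lem:nf}(1) and the induction
hypothesis for $\cM$, we have $t^\circ=\cE\pl{x}\sub{x}{a}$ and
$u^\circ=\cE\pl{x}\sub{x}{c}$, where $a\to_\cbn b\imp c$ for some $b$. In
particular $a\imp c$, by Lem.~\ref{lem:basic}(1). Choose the bound variable $x$
outside $\fv(c)$, and put $\cE'=\cE\sub{x}{a}$. Then Lem.~\ref{lem:basic}(2)
and Lem.~\ref{lem:replace} give
\[
t^\circ=\cE'\pl{a}\to_\cbn\cE'\pl{b}\imp\cE'\pl{c}
=\cE\pl{c}\sub{x}{a}\imp\cE\pl{c}\sub{x}{c}=u^\circ,
\]
as required. \qed
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:need}
Let $t\in\Te$. Then $t\in\WN{\need}$ iff $\ell(t^\circ)<\infty$.
\end{theorem}

\begin{proof}
By Lem.~\ref{lem:lsv} and~\ref{lem:dB}, a step $s\to_\need s'$ satisfies one of
\[
\ell(s^\circ)=\ell({s'}^\circ)\ \text{ and }\ w(s)>w(s'),
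\qquad\text{or}\qquad
\ell(s^\circ)\succeq\ell({s'}^\circ)+1.
\]

$\Rightarrow$) In both cases $\ell(s^\circ)$ is finite if $\ell({s'}^\circ)$
is. A normal form unfolds to a term of length $0$ by Lem.~\ref{lem:nf}(2), so
$\ell(t^\circ)$ is finite.

$\Leftarrow$) If $\ell(s^\circ)$ is finite, then in both cases the pair
$(\ell(s^\circ),w(s))$ decreases strictly in the lexicographic order on
$\mathbb N\times\mathbb N$. So every $\need$-reduction from $t$ is finite.
\qed
\end{proof}

\section{Observational Equivalence}
\label{sec:obs}

Two terms are \emphdef{observationally equivalent} for a reduction relation
$\mathcal R$, written $t\cong_{\mathcal R}u$, if
$\cC\pl{t}\in\WN{\mathcal R}\Leftrightarrow\cC\pl{u}\in\WN{\mathcal R}$ for
all contexts $\cC$ of the corresponding language. For call-by-need these are
the terms of $\Te$ with one hole in any position. The only point left is that
explicit substitutions in contexts add no power of observation.

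\begin{theorem}\label{thm:main}
Let $t,u\in\Ta$. Then $t\cong_\whnd u$ iff $t\cong_\need u$.
\end{theorem}

\begin{proof}
Let $(\cdot)^\bullet$ replace every explicit substitution $s\es{x}{r}$, in a
term or a context, by $(\lambda x.s)\,r$. Induction on $s\in\Te$ gives
$s^\bullet\twoheadrightarrow_\beta s^\circ$. Hence
$\cC^\bullet\pl{t}=\cC\pl{t}^\bullet\twoheadrightarrow_\beta\cC\pl{t}^\circ$
for every context $\cC$ of $\Te$, and
\[
\begin{array}{r@{\quad}c@{\quad}l@{\qquad}l}
\cC\pl{t}\in\WN{\need}
 &\text{iff}& \ell(\cC\pl{t}^\circ)<\infty &\text{(Thm.~\ref{thm:need})}\\
 &\text{iff}& \ell(\cC^\bullet\pl{t})<\infty &\text{(Lem.~\ref{lem:beta})}\\
 &\text{iff}& \cC^\bullet\pl{t}\in\WN{\whnd} &\text{(Thm.~\ref{thm:whnd}).}
\end{array}
\]
The same holds for $u$. Every $\cC^\bullet$ is a context of $\Ta$, and every
context of $\Ta$ arises in this way, since it is its own image. \qed
\end{proof}

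The proof applies unchanged if call-by-need is observed only in contexts of
$\Ta$. Since $\ell(s)<\infty$ means $s\in\WN{\cbn}$, it also shows that both
equivalences coincide with $\cong_\cbn$.

\section{Conclusion}

Weak-head needed reduction and call-by-need normalise the same terms for a
common reason: each of their steps, read on $\lambda$-terms, is an improvement
for call-by-name. The length of the call-by-name evaluation thus plays the role
that the size of a type derivation has in~\cite{Kes16,KRV18}. The argument also
recovers two known facts. By Lem.~\ref{lem:beta}, call-by-name finds a
weak-head normal form whenever one exists. By the proof of
Thm.~\ref{thm:need}, call-by-need makes at most $\ell(t)$ $\dB$-steps on a
$\lambda$-term $t$.

Types give further information that we have not sought here. A separate result
of~\cite{KRV18}, independent of the observational equivalence, reads the
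weak-head needed redexes off a principal type derivation, and the system
of~\cite{AGL19} gives exact call-by-need evaluation lengths.

The completeness of strong call-by-need~\cite{BBBK17}, which computes full
normal forms, was also proved with intersection types. We leave open whether a
replacement lemma for leftmost reduction yields an equally short proof of that
result.

\end{document}
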